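\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Oc}{\mathbb O}
\newcommand{\Ball}{\mathbb B}
\newcommand{\g}{\mathfrak g}
\newcommand{\Dir}{\mathcal D}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Multi-instantons in seven dimensions\\ with any compact simple gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the octonionic self-duality equation on $\R^7$ has smooth $N$-instanton solutions, not pulled back from a lower dimension, for every $N\ge2$ and every compact simple gauge group. The instantons are carried by skew associative planes. The solutions with holonomy $SU(2)$, $G_2$ and (for $N\ge6$) $E_6$ depend on $16N-3$, $24N-14$ and $56N-78$ effective parameters. A second construction couples $N$ G\"unaydin--Nicolai instantons into solutions with holonomy $SO(7N)$, quadratic curvature decay and exactly $8N+21N(N-1)/2$ local moduli.
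\end{abstract}

\section{Introduction}

Self-dual gauge fields on $\R^4$ are well understood. The one-instanton solution \cite{BPST} can be superposed any number of times. The ADHM construction \cite{ADHM} describes the resulting fields for the classical groups, and their parameters have been counted for every compact simple group \cite{AHS}.

Much less is known in higher dimensions, where similar equations arise in string theory and on manifolds of special holonomy. On $\R^7$ the equation of Corrigan, Devchand, Fairlie and Nuyts \cite{CDFN} is
\begin{equation}\label{eq}
c_{mnps}F_{ps}=-2F_{mn},\qquad\text{or equivalently}\qquad c_{lmn}F_{mn}=0,
\end{equation}
where $c_{lmn}$ are the structure constants of the octonions and $c_{mnps}$ is the dual tensor. Its solutions satisfy the Yang--Mills equations. Instantons on $\R^4$ and Hermitian Yang--Mills fields on $\mathbb C^3$ (see e.g.\ \cite{Li}) give solutions by pull-back. The basic solution not of this type is the G\"unaydin--Nicolai instanton \cite{GN}, studied further in \cite{Dr,LM}. Loginov \cite{Lo} proposed an $N$-instanton family with $8N$ effective parameters, but we shall see that each of its members is a single G\"unaydin--Nicolai instanton. We know of no earlier smooth irreducible multi-instanton on $\R^7$ other than pull-backs.

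We construct two families of such solutions. In the first, the gauge group $G$ is any fixed compact simple group, and four-dimensional instantons of total charge $k$ are placed along $N$ well-separated skew planes. There are $8N+4h^\vee k-\dim G$ effective parameters, where $h^\vee$ is the dual Coxeter number. In the second, the gauge group is $SO(7N)$ and the curvature decays in all directions. The solutions are obtained by convergent perturbation arguments, not in closed form, and the metric is always Euclidean.

Sections 2 and 3 collect what is needed about the octonions and their derivations. The first family is constructed in Section 4, and its parameters and holonomy are determined in Section 5. Section 6 treats the second family.

\section{Octonions}

The algebra $\Oc=\R\oplus\R^7$ has the orthonormal basis $1,e_1,\dots,e_7$ with $e_me_n=-\delta_{mn}+c_{mnl}e_l$. The tensor $c_{mnl}$ is totally skew and equals $1$ on the triples $123$, $145$, $167$, $246$, $275$, $374$, $365$. For $v,w\in\R^7$ we write $vw=-(v,w)+v\times w$. Left multiplications by the $e_m$ are skew, anticommute and have square $-1$.

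Let $G$ be a compact connected simple group with Lie algebra $\g$. For a connection $A$ with covariant derivative $\nabla$, put
$$
\E(A)=\tfrac12c_{lmn}F_{mn}e_l,\qquad \Dir_A=e_m\nabla_m .
$$
Equation \eqref{eq} says $\E(A)=0$. The Dirac operator $\Dir_A$ is symmetric and elliptic. It acts on $\Oc\otimes\g$-valued fields $u=f+a_me_m$, which we regard as pairs of a function and a one-form. As in \cite{Wa}, we replace \eqref{eq} by the elliptic system
\begin{equation}\label{sys}
\Dir_Au+q(u)=-\E(A),\qquad q(u)=\big([a_l,f]+\tfrac12c_{lmn}[a_m,a_n]\big)e_l .
\end{equation}
Its real part is $\nabla_ma_m=0$, and its imaginary part is $\E(A+a)+\nabla^{A+a}f=0$.

\begin{lemma}\label{higgs}
If $A$ is smooth, $u\in H^5_{\rm loc}$ solves \eqref{sys}, and $f\to0$ at infinity, then $f=0$ and $A+a$ is a smooth solution of \eqref{eq}.
\end{lemma}

\begin{proof}
Since $H^s_{\rm loc}$ is an algebra for $s\ge4$, elliptic regularity makes $u$ smooth. The Bianchi identity says that $\E(A+a)$ has zero covariant divergence. Hence $f$ is harmonic for $A+a$, so $|f|^2$ is subharmonic and vanishes by the maximum principle.
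\end{proof}

A three-dimensional subspace $V\subset\R^7$ is \emph{associative} if $\R\oplus V$ is a subalgebra. These planes form the eight-dimensional manifold $G_2/SO(4)$ \cite{HL}. For $V=\langle e_1,e_2,e_3\rangle$ and a connection pulled back from $V^\perp$, equation \eqref{eq} becomes the anti-self-duality equation
$$
F_{45}+F_{67}=F_{46}+F_{75}=F_{47}+F_{56}=0 .
$$

Call affine planes $p+V$ and $p'+V'$ \emph{skew} if they are disjoint and $V\cap V'=0$. The associative planes through a given line form a copy of $\mathbb{CP}^2$, so those meeting $V$ nontrivially depend on at most six parameters. Also $\dim(V+V')<7$. Therefore any number of affine associative planes in general position are pairwise skew.

A \emph{framed instanton} is an anti-self-dual connection $B$ on $S^4=\R^4\cup\{\infty\}$ with a trivialization of the fibre at $\infty$. Those of charge $k\ge1$ form a manifold of dimension $4h^\vee k$ \cite{AHS}, on which $G$ acts by changing the framing. Radial parallel transport from $\infty$ extends the framing to $\R^4\setminus\{0\}$, and in this gauge
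\begin{equation}\label{decay}
|\partial^jB(z)|\le C_j|z|^{-3-j}\qquad(|z|\ge1).
\end{equation}
The constants are uniform over compact sets of framed instantons.

\section{Derivations}

The Lie algebra $\g_2$ of derivations of $\Oc$ is spanned by the maps
$$
D_{u,v}w=\tfrac32\big((u,w)v-(v,w)u\big)-\tfrac12(u\times v)\times w,\qquad D_{u,v}1=0,
$$
where $u,v,w\in\R^7$. The G\"unaydin--Nicolai solution of \eqref{eq} with centre $x_0$ and size $\rho$ is
\begin{equation}\label{GN}
A_m=\frac{D_{e_m,\,x-x_0}}{\rho^2+|x-x_0|^2}.
\end{equation}

The rest of this section is used only in Section 6. Fix a unit vector $n$, with stabilizer $SU(3)\subset G_2$, and an orthonormal basis $t_1,\dots,t_6$ of $T=n^\perp\subset\R^7$. For $v,w\in T$ put $v*w=n\times(v\times w)$. The form $(u*v,w)$ is totally skew, $v*(nv)=0$, and $\sum_it_i*(t_i*w)=-4w$. Define $M_v=D_{n,v}$ and $\Gamma_vs=n(vs)$ for $s\in\Oc$. Then
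\begin{equation}\label{table}
\begin{gathered}
M_vn=v,\qquad M_vw=-(v,w)n+\tfrac12v*w,\\
\Gamma_v1=nv,\qquad \Gamma_vn=v,\qquad \Gamma_vw=-(nv,w)-(v,w)n+v*w .
\end{gathered}
\end{equation}
Thus $\g_2=\mathfrak{su}(3)\oplus\{M_v\}$, and $[M_v,M_w]-M_{v*w}$ lies in $\mathfrak{su}(3)$ because it kills $n$. We abbreviate $M_{t_i},\Gamma_{t_i}$ to $M_i,\Gamma_i$.

Normalize the invariant metric of $\g_2$ so that the $M_i$ are orthonormal. The Casimir operator of $G_2$ then has the values $0,6,12,14$ on the modules $\bf1,7,14,27$, and larger values on all other irreducible modules. That of $SU(3)$ has the values $0,4,9,10$ on $\bf1,3,8,6$ and their conjugates.

For a unitary $G_2$-module $U$, consider the Hermitian operator
$$
K_U=\sum_i\Gamma_i\otimes M_i\quad\text{on }\Oc\otimes U .
$$
Define $P$ on $\Oc$ by $Pn=n$, $P1=-1$, $P|_T=0$. Both operators commute with $SU(3)$ and anticommute with left multiplication by $n$. From \eqref{table} we get, as operators on $\Oc$,
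\begin{equation}\label{shift}
\sum_i\Gamma_iM_i=-3-3P .
\end{equation}
The next lemma is a form of Kostant's formula for the cubic Dirac operator \cite{Ko}. Related Casimir formulas are used in \cite{CH,Dr}.

\begin{lemma}\label{blocks}
Let $U$ and $W$ be irreducible modules of $G_2$ and $SU(3)$ respectively, and put $\sigma=\Cas U-\Cas W$. The $W$-isotypic part of $\Oc\otimes U$ is an orthogonal sum of subspaces, invariant under $K_U$ and $P$, of the following types:
\begin{itemize}
\item[(a)] if $\sigma>0$, planes on which
$(K_U,P)=\pm\left(\left(\begin{smallmatrix}0&\sqrt\sigma\\ \sqrt\sigma&2\end{smallmatrix}\right),\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)\right)$;
\item[(b)] if $\sigma=0$, lines on which $K_U=0$ and $P=\pm1$;
\item[(c)] a subspace of $T\otimes U$ on which $K_U^2=\sigma+4$.
\end{itemize}
\end{lemma}

\begin{proof}
For $s\in U$ of type $W$ put $\hat s=\sum t_i\otimes M_is$. Then $|\hat s|^2=\sigma|s|^2$ and $K_U(n\otimes s)=\hat s$. By \eqref{table},
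$$
K_U\hat s=-\sum(nt_i,t_j)\,1\otimes M_iM_js+\sigma\,n\otimes s+\tfrac12\sum(t_i*t_j)\otimes[M_i,M_j]s .
$$
Neither $\g_2$ nor $T\otimes\mathfrak{su}(3)$ contains a nonzero $SU(3)$-invariant. So the first sum vanishes, and in the last sum we may replace $[M_i,M_j]$ by $M_{t_i*t_j}$. This gives $K_U\hat s=\sigma\,n\otimes s+2\hat s$, which is (a) or (b) with the upper sign. Left multiplication by $n$ gives the blocks with the lower sign.

The orthogonal complement of these blocks is invariant and lies in $T\otimes U$. On it we use
$$
K_U^2=-\sum1\otimes M_i^2+\tfrac12\sum\Gamma_i\Gamma_j\otimes[M_i,M_j].
$$
An element $h\in\mathfrak{su}(3)$ acts on $\Oc$ as $\frac14\sum(ht_i,t_j)\Gamma_i\Gamma_j$. Hence the $\mathfrak{su}(3)$-components of the commutators contribute $2\sum h_\alpha\otimes h_\alpha$, where $h_\alpha$ is an orthonormal basis of $\mathfrak{su}(3)$. Together with the first sum this equals $\Cas U+4-\Cas W$.

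The remaining term has the form $\sum\Theta_i\otimes M_i$, with $\Theta_i$ skew and commuting with left multiplication by $n$. The $T\to T$ blocks of the $\Theta_i$ define an equivariant map $T\to\mathfrak u(3)$. This map is zero, because the centre of $SU(3)$ acts trivially on $\mathfrak u(3)$ and fixes no nonzero vector of $T$. This proves (c).
\end{proof}

\section{Solutions}

We first examine the ansatz of \cite{Lo}. It is built from a nonzero vector $\lambda\in\R^N$ and seven symmetric matrices $b^l$:
$$
A_m=\frac{(\lambda,y^l)\,D_{e_m,e_l}}{1+\sum_l|y^l|^2},\qquad y^l=(b^l+x^l)\lambda .
$$
Put $x_0^l=-(\lambda,b^l\lambda)/|\lambda|^2$. Then $y^l=(x^l-x_0^l)\lambda+y_0^l$, with $y_0^l$ constant and orthogonal to $\lambda$. So the ansatz is exactly \eqref{GN}, with $\rho^2=(1+\sum|y_0^l|^2)/|\lambda|^2$. It has eight effective parameters for every $N$.

We superpose four-dimensional instantons instead. In dimensions divisible by four, the quaternionic solutions of \cite{CGK} were interpreted as such superpositions in \cite{PT}, where the seven-dimensional case is mentioned as a possibility. Gluing instantons along calibrated submanifolds, suggested by \cite{Ti,DS}, was carried out on compact manifolds by Brendle \cite{Br} and Walpuski \cite{Wa}. The theorem of \cite{Wa} requires several unobstructedness hypotheses and a varying $G_2$-structure. We follow the same general scheme. The new ingredients are a linear estimate that holds without any such hypothesis and a way of combining it over several unbounded planes.

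Fix $N\ge2$, charges $k_I\ge1$ and points $p_I\in\R^7$, for $I=1,\dots,N$. Let $\mathcal V_I$ be compact sets of associative planes such that the planes $p_I+V_I$ are pairwise skew for all $V_I\in\mathcal V_I$. Small neighbourhoods of any skew arrangement will do. A \emph{datum} $\tau=(V_I,B_I)_{I}$ consists of planes $V_I\in\mathcal V_I$ and framed instantons $B_I$ of charge $k_I$ on $V_I^\perp$. Let $\mathcal K$ be any compact set of data.

For large $L$, pull $B_I$ back to $\R^7$ by the projection of $x-Lp_I$ to $V_I^\perp$. Put
$$
d_I=\operatorname{dist}(x,Lp_I+V_I),\qquad w_I=(1+d_I)^{-3},\qquad R=(L^2+|x|^2)^{1/2}.
$$
Constants in this section do not depend on $L$ or on $\tau\in\mathcal K$. For $I\ne J$, the function $d_I+d_J$ is homogeneous of degree one in $(x,L)\in\R^7\times[0,\infty)$ and vanishes only at the origin. Hence, for some $\delta\in(0,1)$,
\begin{equation}\label{sep}
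d_I+d_J\ge8\delta R .
\end{equation}

Let $\kappa$ be a smooth function equal to $0$ on $[0,\frac32]$ and to $1$ on $[2,\infty)$. Put $\beta_I=\prod_{J\ne I}\kappa(d_J)$. Where all $d_I>1$, we use the framings to define
$$
A^0=\sum_I\beta_IB_I .
$$
For $1<d_I<\frac32$ this equals $B_I$, so we extend it over $d_I\le1$ by the bundle and connection $B_I$. The result is a smooth connection on $\R^7$.

\begin{theorem}\label{exist}
There are $L_0$ and $C$ such that, for all $L\ge L_0$ and $\tau\in\mathcal K$, equation \eqref{eq} has a smooth solution $A_\tau=A^0+a$ on $\R^7$ with
$$
\|a\|_{H^5}+\sup R\,(|a|+|\nabla a|)\le CL^{-1/2},\qquad \lim_{x\to\infty}R\,(|a|+|\nabla a|)=0 .
$$
It depends continuously on $\tau$ in $C^1_{\rm loc}$.
\end{theorem}

After a dilation, this is a solution with instantons of size of order $1/L$ on the given planes $p_I+V_I$.

\begin{proof}
\emph{Step 1: norms.} Write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_s$ for the covariant $H^s$ norm, and put $[u]_s=\sup_x\|u\|_{H^s(\Ball(x,1))}$. The curvatures of $A^0$ and $B_I$ are uniformly bounded with all derivatives. So Sobolev and interior elliptic estimates hold on unit balls with uniform constants. Define Banach spaces $Y$ and $X$ by the norms
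$$
\|\eta\|_Y=\|R\eta\|_4,\qquad \|u\|_X=\|u\|_5+[Ru]_5 ,
$$
requiring in $X$ also that $\|Ru\|_{H^5(\Ball(x,1))}\to0$ as $x\to\infty$. On a unit ball, $H^5\subset C^1$ and $H^4$ is an algebra. Summing over balls gives $\|Ruv\|_4\le C[Ru]_4\|v\|_4$, and hence
\begin{equation}\label{quad}
\|q(u)-q(v)\|_Y\le C(\|u\|_X+\|v\|_X)\|u-v\|_X .
\end{equation}

\emph{Step 2: the error.} Since $\E(B_I)=0$, the error $\E(A^0)$ consists of products of $B_I$ with $B_J$ for $I\ne J$, and of terms containing $B_I$ and supported where $\frac32\le d_J\le2$ for some $J\ne I$. By \eqref{decay} and \eqref{sep},
$$
|\nabla^j\E(A^0)|\le C\sum_{I\ne J}w_Iw_J\le CR^{-3}\sum_Iw_I\qquad(j\le4).
$$
The function $w_I^2$ is integrable over $V_I^\perp$, so
\begin{equation}\label{err}
\|\E(A^0)\|_Y^2\le C\int_{\R^3}\frac{dy}{(L^2+|y|^2)^2}\le\frac CL .
\end{equation}

\emph{Step 3: one plane.} We show that $\Dir=\Dir_{B_I}$ has a right inverse $Q_I:Y\to X$ of norm at most $C$, where the spaces are formed with $B_I$. Write $x=y+z$ with $y\in V_I$ and $z\in V_I^\perp$, and split $\Dir=\Dir_y+\Dir_z$ accordingly. The two parts anticommute, because $B_I$ is pulled back from $V_I^\perp$. For compactly supported $\phi\in H^1$ this gives
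$$
\|\Dir\phi\|^2=\|\partial_y\phi\|^2+\|\Dir_z\phi\|^2 .
$$
Hardy's inequality in $\R^3$ now gives $\||y-y_0|^{-1}\phi\|\le2\|\Dir\phi\|$ for every $y_0\in V_I$. In particular,
\begin{equation}\label{hardy}
\|\phi/R\|\le2\|\Dir\phi\|,\qquad [\phi]_0\le2\|\Dir\phi\| .
\end{equation}

Let $\eta\in Y$. By the first inequality, the functional $\Dir\phi\mapsto\langle\eta,\phi\rangle$ has $L^2$ norm at most $2\|R\eta\|$. So $\Dir u=\eta$ has a weak solution with $\|u\|\le2\|R\eta\|$. It is unique in $L^2$, as one sees by applying \eqref{hardy} to cut-offs of a difference. Put $Q_I\eta=u$. Summing interior estimates over balls gives $\|u\|_5\le C\|\eta\|_Y$.

Next, $\Dir(Ru)=R\eta+(\nabla R)u$ has $H^4$ norm at most $C\|\eta\|_Y$. Let $\zeta_t(x)=\zeta(x/t)$, where $\zeta$ is smooth, compactly supported and equal to $1$ on the unit ball. For $t\ge L$ we have $R|\nabla\zeta_t|\le C$. Since $u\in L^2$, it follows that $\Dir(\zeta_tRu)\to\Dir(Ru)$ in $L^2$ as $t\to\infty$. By the second inequality in \eqref{hardy}, $\zeta_tRu\to Ru$ in the norm $[\cdot]_0$. Thus $[Ru]_0\le C\|\eta\|_Y$, and the local $L^2$ norms of $Ru$ tend to zero at infinity. Interior estimates give the same two statements for the local $H^5$ norms. Hence $u\in X$ and $\|u\|_X\le C\|\eta\|_Y$.

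\emph{Step 4: several planes.} By \eqref{sep} there is a partition of unity $\sum\chi_I=1$, with uniformly bounded derivatives, such that $\chi_I=0$ wherever $d_J\le2\delta R$ for some $J\ne I$. For large $L$ we have $\beta_I\chi_I=\chi_I$.

On the set where $d_J>1$ for all $J\ne I$, the bundles of $A^0$ and $B_I$ are identified. There $A^0-B_I$ and its derivatives are bounded by $C\sum_{J\ne I}w_J$. Therefore
$$
\widetilde Q\eta=\sum_I\beta_Iu_I,\qquad u_I=Q_I(\chi_I\eta),
$$
defines a uniformly bounded map $Y\to X$. Moreover,
\begin{equation}\label{rem}
\Dir_{A^0}\widetilde Q\eta=\eta+\sum_I\Phi_Iu_I,\qquad |\nabla^j\Phi_I|\le C\sum_{J\ne I}w_J\quad(j\le4),
\end{equation}
where $\Phi_I$ is the operator of order zero formed from $\nabla\beta_I$ and $\beta_I(A^0-B_I)$. We claim that, for $J\ne I$ and $j\le4$,
\begin{equation}\label{gain}
\int R^2w_J^2|\nabla^ju_I|^2\le CL^{-2}\|u_I\|_4^2 .
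\end{equation}

Where $d_J\ge\delta R$ this is clear, since $Rw_J\le CR^{-2}$. Suppose $d_J(x)<\delta R(x)$, and let $\Ball_x$ be the ball of radius $\delta R(x)/4$ about $x$. On $\Ball_x$ we have $\frac34R(x)\le R\le\frac54R(x)$, $d_J<2\delta R$ and $d_I\ge6\delta R$. So $\Dir_{B_I}u_I=0$ on this ball. By \eqref{decay}, the coefficients of this equation are bounded with all derivatives after rescaling $\Ball_x$ to unit size. The interior estimate gives
$$
|\nabla^ju_I(x)|^2\le CR(x)^{-7}\int_{\Ball_x}|u_I|^2 .
$$
The integral of $w_J^2$ over any ball of radius $t$ is at most $Ct^3$. By Fubini's theorem, the region $d_J<\delta R$ therefore contributes at most $C\int R^{2-7+3}|u_I|^2$. Since $R\ge L$, this proves \eqref{gain}.

By \eqref{rem} and \eqref{gain}, the operator $\Dir_{A^0}\widetilde Q-1$ has norm at most $C/L$ on $Y$. For large $L$, the Neumann series gives a uniformly bounded right inverse $Q=\widetilde Q(\Dir_{A^0}\widetilde Q)^{-1}$ of $\Dir_{A^0}$.

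\emph{Step 5: iteration.} With $u=Q\eta$, the system \eqref{sys} becomes
$$
\eta=-\E(A^0)-q(Q\eta).
$$
By \eqref{quad} and \eqref{err}, for large $L$ the right side is a contraction of a ball of radius $CL^{-1/2}$ in $Y$. Its fixed point and Lemma \ref{higgs} give the solution and the stated bounds.

For continuity, let the data converge, and identify the bundles over compact sets. Consider sequences of fields that are bounded in $Y$ or $X$ and converge in $L^2_{\rm loc}$. The operators $Q_I$ preserve this kind of convergence, by Rellich's theorem and the uniqueness in Step 3. So do $q$ and the multiplication operators above. The Neumann series and the iteration converge uniformly on $\mathcal K$, so the solutions converge in $L^2_{\rm loc}$. The $H^5$ bound then gives convergence in $C^1_{\rm loc}$.
\end{proof}

\section{Parameters and holonomy}

We now show that the parameters in Theorem \ref{exist} are effective. Fix $L\ge L_0$, and let $G_I\subset G$ be the holonomy group of $B_I$ at the framed point $\infty$.

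\begin{theorem}\label{count}
The solutions $A_\tau$ have the following properties.
\begin{itemize}
\item[(i)] No nonzero translation preserves $|F|$, and
$$
\lim_{r\to\infty}r^{-3}\int_{|x|<r}|F|^2=\frac{4\pi}3\sum_I\int_{V_I^\perp}|F_{B_I}|^2 .
$$
The right side is a fixed multiple of the total charge $k=\sum k_I$.
\item[(ii)] $A_\tau$ and $A_{\tau'}$ are gauge equivalent if and only if $\tau'$ is obtained from $\tau$ by changing all framings by one element of $G$.
\item[(iii)] If the groups $G_I$ generate $G$, then $A_\tau$ has holonomy $G$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Where $d_I=\min_Jd_J$, we have $F_{A^0}-F_{B_I}=O(R^{-3}w_I+R^{-4})$. Elsewhere $F_{B_I}=O(R^{-4})$. These bounds are square integrable on $\R^7$, and so is $F-F_{A^0}$. This gives the limit.

Translates of $A_\tau$ by vectors of $V_I$ tending to infinity converge to $B_I$ in $C^1_{\rm loc}$. Also $|F|\to0$ as $\min_Id_I\to\infty$. So for small $\epsilon>0$, the set $\{|F|\ge\epsilon\}$ lies within a bounded distance of the planes and goes to infinity along each of them, in all its directions. A nonzero translation preserving this set lies in some $V_J$. Iterating it shows that $d_J$ is bounded on the set, which contradicts \eqref{sep}.

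(ii) The construction is gauge covariant, which gives one implication. Conversely, let $g$ carry $A_\tau$ to $A_{\tau'}$. By the previous paragraph, $|F|$ determines $\bigcup V_I$. The sets $\mathcal V_I$ are disjoint, so $V_I=V_I'$. Where all $d_I>1$, the map $g$ is a $G$-valued function with $dg=gA_\tau-A_{\tau'}g$. Hence
\begin{equation}\label{dg}
|dg|\le C\sum_Iw_I+o(1/|x|).
\end{equation}

Choose unit vectors $n\notin\bigcup V_J$, $v_I\in V_I$ and $\nu_I\perp V_I$. Along some sequence $t\to\infty$, the values $g(tn)$ converge to an element $g_\infty$. By the Arzel\`a--Ascoli theorem, we may also assume that the translates $g(\cdot+tv_I)$ converge locally uniformly to isomorphisms $g_I$ from $B_I$ to $B_I'$. Each $g_I$ is constant along $V_I$. By \eqref{decay}, it has a limit $g_I(\infty)$ at infinity in $V_I^\perp$.

The complement of $\bigcup V_J$ is connected. So there is a path $\gamma$ from $v_I$ to $n$ that starts with a short segment in the direction $\nu_I$ and meets $\bigcup V_J$ only at its initial point. Integrate \eqref{dg} along $Lp_I+t\gamma$, omitting an initial segment of length $s$, and then from $Lp_I+tn$ to $tn$. This gives
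$$
|g(Lp_I+tv_I+s\nu_I)-g(tn)|\le Cs^{-2}+o(1).
$$
Let $t\to\infty$ and then $s\to\infty$. We obtain $g_I(\infty)=g_\infty$ for every $I$, as required.

(iii) The orthogonal projection $\Pi$ onto the holonomy algebra is a nonzero parallel endomorphism of the adjoint bundle. It satisfies \eqref{dg} in place of $g$. The same argument gives a nonzero projection $\Pi_\infty$ of $\g$, of the same rank, which for every $I$ is the value at $\infty$ of a $B_I$-parallel section. So $\Pi_\infty$ commutes with every $G_I$, and hence with $G$. Since $\g$ is simple, $\Pi_\infty=1$.
\end{proof}

The hypothesis of (iii) is an open condition, and under it the stabilizer of $\tau$ is the finite centre of $G$. Taking $\mathcal K$ to be an invariant neighbourhood of such a datum, we get a continuous family of pairwise inequivalent solutions with holonomy $G$. It is parametrized by a manifold of dimension
$$
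8N+4h^\vee k-\dim G .
$$
We do not claim that it contains all nearby solutions.

Suppose all $k_I=1$. Then $G_I$ is a long-root subgroup, and the framing can move it to any conjugate. The conjugates of its Lie algebra span an ideal of $\g$, so the hypothesis of (iii) can be met for every $G$ once $N$ is large. For simply laced $G$, the simple roots show that $N\ge\operatorname{rank}G$ suffices.

For $G_2$, the long-root subgroups are the pointwise stabilizers of associative planes. Take two planes with zero intersection. Their stabilizers fix no common nonzero vector, so they lie in no common $SU(3)$. The other maximal connected subgroups, $SO(4)$ and the principal $SO(3)$, contain at most one long-root subgroup \cite{Dy}. So these two stabilizers generate $G_2$. In particular, we obtain the following families:
$$
\begin{array}{c|c|c|c}
\text{holonomy}&h^\vee&\text{instanton number}&\text{effective parameters}\\ \hline
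SU(2)&2&N\ge2&16N-3\\
G_2&4&N\ge2&24N-14\\
E_6&12&N\ge6&56N-78
\end{array}
$$
In \cite{Lo} the group $E_6$ enters through the inclusion $G_2\subset E_6$, so the holonomy there remains $G_2$.

\section{Localized solutions}

The curvature in Theorem \ref{exist} does not decay along the planes. We now construct multi-instantons that decay at the same rate as \eqref{GN}.

For $\theta=(x_I,\rho_I)_I\in(\R^7\times\R_+)^N$, let $A_\theta$ be the direct sum of the $N$ connections \eqref{GN} with these centres and sizes. It is a reducible solution with values in $\mathfrak k=\g_2^{\oplus N}\subset\g=\mathfrak{so}(7N)$. With $r=|x|$, define $H^s_\mu$ by the squared norm
$$
\sum_{j\le s}\int|\partial^ju|^2(1+r)^{2j-2\mu-7}.
$$
Elements of $H^5_\mu$ satisfy $|u|+r|\partial u|=O(r^\mu)$. So every connection in $A_\theta+H^5_{-3/2}$ has $|F|=O(r^{-2})$.

\begin{theorem}\label{local}
Let $N\ge2$. For all $\theta$ outside a closed set of measure zero, $A_\theta$ is a limit in $H^5_{-3/2}$ of smooth solutions $B$ of \eqref{eq} with holonomy $SO(7N)$. Each of these $B$ lies in a manifold $\Sigma$ of solutions, of dimension
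$$
8N+21\,\frac{N(N-1)}2,
$$
and every solution close to $B$ in $H^5_{-3/2}$ is gauge equivalent to exactly one point of $\Sigma$.
\end{theorem}

Driscoll \cite{Dr} developed the deformation theory in these spaces and computed the index of \eqref{GN} for the gauge group $G_2$. We need the index for a larger module, and also the vanishing of the cokernel.

All $A_\theta$ are asymptotic to the cone connection $A^\infty_m=D_{e_m,x}/r^2$, acting diagonally, which has holonomy $SU(3)$. Write the equation $\Dir_{A^\infty}u=0$ as $r\partial_ru=Su$. Here $S=\sum\Gamma_i\nabla_{t_i}$ is a self-adjoint operator on the unit sphere. We use the following consequences of the Lockhart--McOwen theorem \cite{LMc}:
\begin{itemize}
\item $\Dir_{A_\theta}:H^5_\mu\to H^4_{\mu-1}$ is Fredholm unless $\mu$ is an eigenvalue of $S$, and its cokernel is then dual to its kernel at weight $-6-\mu$;
\item the kernel is constant between eigenvalues, and the index increases by the multiplicity when $\mu$ crosses one.
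\end{itemize}

\begin{proof}[Proof of Theorem \ref{local}]
\emph{Step 1: the index.} The algebra $\g$ is the sum of $N$ diagonal blocks $\mathfrak{so}(7)$ and $N(N-1)/2$ off-diagonal blocks $\R^7\otimes\R^7$. The operator $\Dir_{A_\theta}$ preserves each block $\mathfrak m$. The complexified blocks decompose under $SU(3)$ as
\begin{equation}\label{branch}
\begin{aligned}
\mathfrak{so}(7)&={\bf1}+2({\bf3}+\bar{\bf3})+{\bf8},\\
\R^7\otimes\R^7&=3\cdot{\bf1}+3({\bf3}+\bar{\bf3})+({\bf6}+\bar{\bf6})+2\cdot{\bf8}.
\end{aligned}
\end{equation}

Lift a field on the sphere to $G_2$ by $\tilde u(g)=g^{-1}u(gn)$. Then $\nabla_{t_i}$ becomes the right derivative along $M_i$ plus the action of $M_i$ on $\Oc$. By the Peter--Weyl theorem, the space of fields is the sum over irreducible $U$ of the spaces $U^*\otimes(\Oc\otimes U\otimes\mathfrak m)^{SU(3)}$. By \eqref{shift}, on each summand
$$
S+3=K_U-3P .
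$$

Apply Lemma \ref{blocks}, with $W$ a constituent of \eqref{branch}. Blocks of type (a) give the eigenvalues $-\frac12\pm\sqrt{\sigma+25/4}$ and their negatives. Type (b) gives $\pm3$, and type (c) gives $\pm\sqrt{\sigma+4}$. An eigenvalue of $S+3$ in $(-2,2)$ therefore requires $\sigma<0$, so $U={\bf1}$ or $\bf7$. Now
$$
T\otimes{\bf1}={\bf3}+\bar{\bf3},\qquad T\otimes{\bf7}=2\cdot{\bf1}+2({\bf3}+\bar{\bf3})+({\bf6}+\bar{\bf6})+2\cdot{\bf8}.
$$
The spectrum is symmetric, by left multiplication by $n$. Hence the eigenvalues of $S+3$ in $(-2,2)$ are as follows:
\begin{itemize}
\item each $\bf3$ or $\bar{\bf3}$ in $\mathfrak m$ contributes $0$ once;
\item each $\bf6$ or $\bar{\bf6}$ contributes $0$ seven times;
\item each $\bf8$ contributes $1$ and $-1$, seven times each.
\end{itemize}
The indices at the dual weights $-3/2$ and $-9/2$ are opposite, so the index at $-3/2$ is half the number of these eigenvalues. It equals $9$ on a diagonal block and $24$ on an off-diagonal block.

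\emph{Step 2: surjectivity.} First let all $x_I=0$ and $\rho_I=1$. Then $\Dir_{A_\theta}u=0$ reads
$$
r\partial_ru=S_ru,\qquad S_r=S+\varphi K_{\mathfrak m},\qquad \varphi=(1+r^2)^{-1}.
$$
The $G_2$-constituents of $\mathfrak m$ are among $\bf1,7,14,27$. Lemma \ref{blocks} with $\sigma\le14$ gives
$$
K_{\mathfrak m}\le\Lambda:=1+\sqrt{15}<4.9 .
$$

We use logarithmic convexity, in the manner of Agmon and Nirenberg \cite{AN}. For a smooth solution $u\ne0$, put $\omega(r)=\int_{S^6}|u(rn)|^2\,dn$ and $\nu=r\omega'/(2\omega)=\langle S_ru,u\rangle/\omega$. On a maximal interval where $\omega>0$, the Cauchy--Schwarz inequality and $\varphi'<0$ give
$$
r\nu'=2\Big(\frac{\|S_ru\|^2}{\omega}-\nu^2\Big)+r\varphi'\,\frac{\langle K_{\mathfrak m}u,u\rangle}{\omega}\ \ge\ \Lambda r\varphi' .
$$
So $\nu-\Lambda\varphi$ is nondecreasing, and $\nu$ is bounded above near the left end of the interval. Thus $\omega$ cannot vanish at a positive left end, and the interval starts at $0$. As $\omega$ is bounded near $0$, we have $\nu(0+)\ge0$. Hence $\nu\ge-\Lambda$ throughout. The interval is therefore $(0,\infty)$, and $\omega(r)\ge\omega(1)r^{-2\Lambda}$ for $r\ge1$.

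It follows that the kernel at weight $-4.9$ is zero. By Step 1, $S$ has no eigenvalue in $(-5,-4)$, so the kernel at weight $-9/2$ is also zero. Thus $\Dir_{A_\theta}$ is surjective at weight $-3/2$.

The Fredholm operators $\Dir_{A_\theta}:H^5_{-3/2}\to H^4_{-5/2}$ depend real-analytically on $\theta$, since the coefficients are rational and their variations are $O(r^{-2})$. The set where they fail to be surjective is locally the zero set of finitely many analytic functions. It is a proper subset of a connected parameter space, so it is closed and has measure zero. From now on $\theta$ lies outside this set, and the pairs $(x_I,\rho_I)$ are distinct.

The map $q:H^5_{-3/2}\to H^4_{-5/2}$ is a bounded quadratic map. By the implicit function theorem and Lemma \ref{higgs}, the small solutions of \eqref{sys} form a manifold of solutions of \eqref{eq}, tangent to $\ker\Dir_{A_\theta}$. The same holds with $A_\theta$ replaced by any nearby smooth solution $B$.

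\emph{Step 3: gauge directions.} Let $B$ be $A_\theta$ or a nearby smooth solution. Call a one-form \emph{exact} if it equals $\nabla^B\xi$ for some section $\xi$, with no growth condition. Let $\mathcal H_0$ be the space of exact elements of $\ker\Dir_B$.

The Laplacian $\nabla^*\nabla:H^6_{-1/2}\to H^4_{-5/2}$ is invertible. For $A_\theta$ this follows from \cite{LMc}: there are no exceptional weights in $(-5,0)$, and the maximum principle kills the kernel and cokernel. For nearby $B$ it follows by perturbation.

If $\nabla\xi\in\mathcal H_0$, then $\xi$ is harmonic and $\nabla\xi=O(r^{-3/2})$. So $\xi$ has a radial limit, which is an $A^\infty$-parallel section on $S^6$. This limit determines $\xi$, by the maximum principle. Every such section occurs as a limit: cut it off near the origin and correct it using the inverse Laplacian. Hence $\dim\mathcal H_0$ is at most the multiplicity of $\bf1$, with equality if $B$ has no nonzero parallel section. For $A_\theta$ this applies block by block.

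\emph{Step 4: holonomy.} The curvature of \eqref{GN} at its centre spans $\g_2$, so the holonomy algebra of $A_\theta$ projects onto each factor of $\mathfrak k$. If it were smaller than $\mathfrak k$, two factors would be linked by an automorphism of $\g_2$, and two of the instantons would be gauge equivalent. This is impossible, because $|F|$ determines the centre and size. So the holonomy algebra is $\mathfrak k$, and parallel sections are $\mathfrak k$-invariant constants.

On each off-diagonal block the kernel has dimension $24$, and its exact part has dimension at most $3$. Choose $v\in\ker\Dir_{A_\theta}$ whose off-diagonal components are all non-exact. Let $B_t=A_\theta+tv+O(t^2)$ be a curve of solutions.

Suppose that the holonomy algebra of $B_t$ is proper for a sequence $t\to0$, $t\ne0$, and let $\Pi_t$ be the parallel projection onto it. A subsequence converges locally uniformly to a constant $\mathfrak k$-invariant projection $\Pi\ne0,1$. From $\nabla^{B_t}\Pi_t=0$ we get
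$$
\nabla^{A_\theta}(-\Pi_t/t)\longrightarrow[\ad v,\Pi]
$$
locally uniformly. Such a limit of exact forms $\nabla\xi_t$ is exact. Indeed, we may take $\xi_t(0)$ orthogonal to the invariants. It is then bounded, since otherwise $\xi_t/|\xi_t(0)|$ would subconverge to a nonzero parallel section orthogonal to the invariants. So $\xi_t$ subconverges.

The map $j(\xi)=[\ad\xi,\Pi]$ is $\mathfrak k$-equivariant. Its kernel is a subalgebra, which is proper because $\g$ is simple. The off-diagonal blocks generate $\g$, so $j$ is nonzero on one of them, say $\mathfrak m$. This block is $\mathfrak k$-irreducible and has multiplicity one in $\g$. Hence the projection $\g\to\mathfrak m$ is $j$ followed by an equivariant map. The $\mathfrak m$-component of $v$ is then exact, a contradiction. So $B=B_t$ has holonomy $SO(7N)$ for all small $t\ne0$.

\emph{Step 5: the moduli.} For this $B$, Steps 1--3 give
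$$
\dim\ker\Dir_B-\dim\mathcal H_0=(9-1)N+(24-3)\frac{N(N-1)}2 .
$$
Let $\pi$ be a bounded projection of $H^5_{-3/2}$ onto $\mathcal H_0$, and put
$$
\mathcal X=\{\xi:\nabla\xi\in H^5_{-3/2}\},\qquad \mathcal Y=\{a\in H^5_{-3/2}:\nabla^*a=0,\ \pi a=0\}.
$$
By Step 3, the space of one-forms of class $H^5_{-3/2}$ is $\nabla\mathcal X\oplus\mathcal Y$. Elements of $\mathcal X$ are bounded, and $(\xi,a)\mapsto e^\xi\cdot(B+a)$ is smooth. By the inverse function theorem, every connection near $B$ is gauge equivalent to a nearby one in $B+\mathcal Y$. By Step 2, the solutions near $B$ in $B+\mathcal Y$ form a manifold $\Sigma$ of the dimension just computed.

It remains to show that distinct points of $\Sigma$ near $B$ are inequivalent. Suppose that $g_i$ carries $B+a_i\in\Sigma$ to $B+a_i'\in\Sigma$, with $a_i\ne a_i'$ and $a_i,a_i'\to0$. A subsequence of $g_i$ converges locally to a parallel, hence central, gauge transformation. We may take it to be $1$. The matrices $\xi_i=g_i-1$ satisfy
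$$
\nabla\xi_i=(a_i-a_i')+\xi_ia_i-a_i'\xi_i .
$$
Divide by $\|a_i-a_i'\|+|\xi_i(0)|$, using the $H^5_{-3/2}$ norm. By Gronwall's inequality we may pass to a subsequential limit. We obtain a $\g$-valued $\xi$ with $\nabla\xi\in T_B\Sigma\subset\mathcal Y$ and $\|\nabla\xi\|+|\xi(0)|=1$. Since $\nabla\mathcal X\cap\mathcal Y=0$, the section $\xi$ is parallel and therefore zero. This contradiction completes the proof.
\end{proof}

\end{document}
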